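# Heat kernel bounds without positivity: stability of sub-Gaussian estimates and non-local Robin boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-sided Gaussian and sub-Gaussian heat kernel estimates are known to be stable under bounded changes of a Dirichlet form. We prove that this stability does not require the Markov property. On a space with such estimates, every real, coercive, conservative form of finite range whose semigroup is smoothing at unit scale has a heat kernel with the same two-sided bounds for $t\ge C(1+d(x,y))$. No sign, symmetry, smallness or spectral gap is assumed, and the range of times is optimal. The theorem covers graphs with signed conductances. It also gives Aronson's bounds and local eventual positivity for non-local Robin boundary conditions on unbounded Lipschitz domains.

## 1. Introduction

### 1.1. Main results and outline

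Consider the equation
$$\partial_tu-\operatorname{div}(A\nabla u)=0\quad\text{in }\Omega,\qquad \nu\cdot A\nabla u+Bu=0\quad\text{on }\partial\Omega. \tag{1.1}$$
Here $\Omega\subseteq\mathbb R^n$ is a Lipschitz domain, $A$ is real, bounded, measurable and uniformly elliptic, and $B$ is a bounded operator on $L^2(\partial\Omega)$. For non-local $B$, the solution semigroup $(e^{-tL_B})_{t\ge0}$ is in general not positive.

Glück and Mui [GM] showed that on a bounded domain it is still ultracontractive if $B$ acts boundedly on $L^1$ and $L^\infty$. If, in addition, $B$ is real and positive semi-definite and $B\mathbf 1=0$, it is uniformly eventually positive. They raise the question of Gaussian estimates and show that domination by a local problem cannot provide them. They also point out that there is no general theory of eventual positivity on unbounded domains, where the spectral arguments are unavailable.

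The following simplified version of Theorem 7.2 and Corollary 7.3 addresses both points. We say that $B$ has *range* $\rho$ if $\langle Bf,g\rangle=0$ whenever the supports of $f$ and $g$ are more than $\rho$ apart.

**Theorem 1.1.** *Let $\Omega$ be a quasiconvex domain with uniformly Lipschitz boundary that satisfies volume doubling and the Poincaré inequality. Let $B$ be real, self-adjoint, positive semi-definite, bounded on $L^\infty$ and of finite range $\rho$, with $B\mathbf 1=0$.*

1. *With $V(x,r)=|\{y\in\Omega:|x-y|\le r\}|$, the kernel of $e^{-tL_B}$ satisfies*
$$\frac{c}{V(x,\sqrt t)}e^{-C|x-y|^2/t}\le k_t(x,y)\le\frac{C}{V(x,\sqrt t)}e^{-c|x-y|^2/t}\qquad\text{for }t\ge C(1+|x-y|).$$
2. *If $\Omega$ is bounded and $\rho\le1$, then $e^{-tL_B}\ge0$ for all $t\ge C\rho$. Here $C$ depends only on $\Omega$, on the bounds for $A$, and on a bound for $\rho\|B\|_{L^\infty\to L^\infty}$.*

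Theorem 1.1 is a consequence of our main result, which is stated precisely as Theorem 2.4.

**Theorem 1.2.** *Let $\mathcal E$ be the Dirichlet form of a diffusion or of a graph that satisfies the parabolic Harnack inequality with walk dimension $\beta\ge2$. Let $\mathfrak a$ be a real form that is coercive with respect to $\mathcal E$, has finite range, and is smoothing at unit scale, in the sense of Setting 2.3. Then the heat kernel of $\mathfrak a$ satisfies two-sided sub-Gaussian estimates with exponent $\beta$ for $t\ge C(1+d(x,y))$.*

On graphs the smoothing condition is automatic. Thus the heat kernel estimates of Delmotte and of Barlow and Bass remain valid for conductances of either sign, as long as the energy is coercive.

Section 2 fixes the setting. Section 3 proves an asymptotic Beurling–Deny criterion. Section 4 derives ultracontractivity and Hölder estimates from it. Positivity is proved in the parabolic range in Section 5 and in the linear range in Section 6. Section 7 returns to (1.1), and the appendix contains two technical proofs.

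### 1.2. Earlier work on non-local Robin problems and on stability

Gaussian upper bounds for Robin-type problems were studied by domination in [GMN, GMNO]. By [GM, Proposition 3.7], domination by the Neumann semigroup forces a bounded $B$ to be local. Schwerdt [Sch] has weakened the hypothesis for ultracontractivity in [GM], and Wentzell conditions are treated in [KMP]. All these papers concern bounded domains.

The abstract criteria for eventual positivity in [DGK, DG] rely on a leading eigenfunction. Local eventual positivity is studied in [Ar], and by Fourier methods in [DGM].

The stability of Aronson's bounds [Aro] on general spaces is due to Grigor'yan [Gr], Saloff-Coste [SC], Sturm [St] and Delmotte [De]. For $\beta>2$ it is due to Barlow, Bass and Kumagai [BB2, BBK]. All of these theorems concern Markovian forms. Diaconis and Saloff-Coste [DS] asked what role positivity plays in such estimates. They and later authors [RS, CF] treat convolution operators on $\mathbb Z^n$, where the Fourier transform is available.

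### 1.3. Where the positivity comes from

De Giorgi's method tests the equation with $u^+$. For a non-Markovian form this creates a term $\mathfrak a[u^-,u^+]$, which lives near the nodal set and may be as large as the whole energy. We show that $u$ can instead be cut at a slightly displaced position, at an arbitrarily small cost in energy. The tool is a Hardy inequality across scales, in the spirit of Ancona [An], combined with De Giorgi's slicing argument from $\Gamma$-convergence.

That finite-range energies become local at large scales is familiar from discrete-to-continuum limits [AC]. Iterating a large-scale estimate down to unit scale is the idea of Avellaneda and Lin [AL]. Passing from elliptic to parabolic regularity follows Auscher [Au]. We also use Widman's hole-filling and the usual chaining argument.

Chaining alone does not reach the linear range, since the negative parts accumulate. There we expand the semigroup in two commuting operators that are exactly positive. The coefficients are positive apart from an exponentially small tail.

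## 2. The setting

### 2.1. The reference space

We write $B(x,r)$ for closed balls, $V(x,r)=m(B(x,r))$, and $U^r=\{x:d(x,U)\le r\}$. An *$r$-net* is a maximal set of points with mutual distances greater than $r$. The norm of $L^2(X,m)$ is $\|\cdot\|$.

**Setting 2.1.** Let one of the following be given.

- A geodesic space $(X,d)$ with compact balls, a Radon measure $m$ of full support, and a strongly local regular symmetric Dirichlet form $(\mathcal E,\mathcal F)$ with energy measures $\Gamma(u)$.
- A connected, locally finite graph $X$ with graph distance $d$ and symmetric edge weights $w_{xy}>0$. Here $m(x)=\sum_yw_{xy}$, $\mathcal F=\ell^2(m)$ and $\Gamma(u)(\{x\})=\frac12\sum_yw_{xy}|u(x)-u(y)|^2$.

In both cases $\mathcal E(u)=\Gamma(u)(X)$. Let $(H_t)$ be the semigroup of $\mathcal E$, fix $\beta\ge2$, and put $\mu_r(u)=\Gamma(u)+r^{-\beta}|u|^2m$. Assume that there are $C_0,\kappa_0\ge2$ such that the following hold for all $x\in X$.

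- **(VD)** $V(x,2r)\le C_0V(x,r)$ for $r>0$.
- **(PI)** $\inf_\zeta\int_{B(x,r)}|u-\zeta|^2dm\le C_0r^\beta\,\Gamma(u)(B(x,\kappa_0r))$ for $r\ge1$ and $u\in\mathcal F$.
- **(CS)** For $r\ge1$ there is $\varphi\in\mathcal F$ with $\mathbf 1_{B(x,r)}\le\varphi\le\mathbf 1_{B(x,2r)}$ such that $\varphi u\in\mathcal F$ and $\mathcal E(\varphi u)\le C_0\mu_r(u)(B(x,\kappa_0r))$ for all $u\in\mathcal F$.
- **(H)** $\operatorname{ess\,sup}_{B(x,r)}H_tf\le C_0\operatorname{ess\,inf}_{B(x,r)}H_{2t}f$ for $t=r^\beta\ge1$ and $0\le f\in L^2$.

**Remark 2.2.** Condition (H) is a special case of the parabolic Harnack inequality with time scale $r^\beta$ at radii $r\ge1$. That inequality also implies (VD), (PI) and a cut-off Sobolev inequality [BB2, BBK, AB], which gives (CS) by the Leibniz rule. On graphs one assumes here, as usual, that $w_{xy}\ge c\,m(x)$ on edges. Condition (H) is used only in Lemma 3.1, where the lazy discrete-time walk would serve equally well.

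For $\beta=2$, on such graphs and on uniformly Lipschitz domains, (CS) holds with Lipschitz cut-offs and (H) follows from (VD) and (PI) [St, De].

We use the following standard facts freely.

- The map $u\mapsto\Gamma(u)(U)^{1/2}$ is a seminorm that vanishes if $u$ is constant on $U^1$. Also $\mathcal E(u^\pm)\le\mathcal E(u)$.
- For some $\nu$ one has $V(y,R)\le C\big((R+d(x,y))/r\big)^\nu V(x,r)$ whenever $r\le R$. In particular, the balls of radius $Kr$ around an $r$-net have bounded overlap.
- Any $x,y$ can be joined by $l$ steps of length at most $d(x,y)/l+1$.
- The function $\varphi$ in (CS) satisfies $\mathcal E(\varphi)\le Cr^{-\beta}V(x,r)$.

### 2.2. Forms of finite range

**Setting 2.3 (Main setting).** In Setting 2.1, let $\mathfrak a$ be a sesquilinear form on $\mathcal F$ that is real on real functions. Assume that there are $\lambda,\Lambda>0$ and $\rho\ge1$ with the following properties.

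- **(A1)** $\operatorname{Re}\mathfrak a[u,u]\ge\lambda\mathcal E(u)$.
- **(A2)** $\displaystyle|\mathfrak a[u,v]|\le\Lambda\int_X\Gamma(u)(B(x,\rho))^{1/2}\,\Gamma(v)(B(x,\rho))^{1/2}\,\frac{dm(x)}{V(x,\rho)}$.

By Fubini's theorem and (VD), $|\mathfrak a[u,v]|\le C\mathcal E(u)^{1/2}\mathcal E(v)^{1/2}$. So $\mathfrak a$ is closed and sectorial with vertex $0$. Let $L$ be its operator, $S_t=e^{-tL}$ and $R_t=(1+tL)^{-1}$. Assume finally:

- **(A3)** $S_1$ has a kernel with $|k_1(x,y)|\le\Lambda e^{-\lambda d(x,y)}/V(x,1)$.

The adjoint form satisfies the same hypotheses with other constants. We write $k_t$ for the kernel of $S_t$, and statements about kernels hold almost everywhere.

The constants $c,C>0$ depend only on those in the two settings, unless a subscript indicates more. We write $o(1)$ for a quantity that tends to $0$ as $t\to\infty$, at a rate depending only on these constants and on parameters already fixed. Put
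$$\Phi(d,t)=\min\big\{(d^\beta/t)^{1/(\beta-1)},\,d\big\}.$$

**Theorem 2.4.** *In Setting 2.3 there are $c,C,\alpha>0$ such that the following hold for $t=r^\beta\ge4$.*

(i) $|k_t(x,y)|\le CV(x,r)^{-1}e^{-c\Phi(d(x,y),t)}$.

(ii) *If $d(x,x')\le r$, then*
$$|k_t(x,y)-k_t(x',y)|\le C\Big(\frac{1+d(x,x')}{r}\Big)^\alpha\big(V(x,r)V(y,r)\big)^{-1/2},$$
*and likewise in the second variable.*

(iii) *If $t\ge C(1+d(x,y))$, then $k_t(x,y)\ge cV(x,r)^{-1}e^{-C\Phi(d(x,y),t)}$.*

(iv) $\int k_t(x,y)^-\,dm(y)\le Ce^{-ct}$.

### 2.3. Cut-offs and weighted norms

The next two lemmas are proved in the appendix, without using (A3).

**Lemma 2.5.** *There is $\kappa\ge\kappa_0$ with the following property. Let $r\ge1$, let $A\subseteq X$ be a Borel set, and put $Y=A^{\kappa r}\setminus A$. Then there is $\chi$ with $\mathbf 1_{A^1}\le\chi\le\mathbf 1_{A^{\kappa r}}$ such that, for all $u\in\mathcal F$ and all Borel sets $U$, one has $\chi u\in\mathcal F$ and*
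$$\Gamma(\chi u)(U)\le\Gamma(u)(U\cap A)+C\mu_r(u)(Y\cap U^{\kappa r}),\qquad |\mathfrak a[(1-\chi)u,\chi u]|\le C\mu_r(u)(Y).$$

We call $\chi$ the *cut-off of $A$ at scale $r$*.

**Lemma 2.6.** *Let $s\ge1$, and let $f\in L^2$ be supported at distance at least $D$ from a Borel set $A$.*

(i) *For $t=s^\beta$, $\ \|\mathbf 1_AR_tf\|^2+t\,\Gamma(R_tf)(A)\le Ce^{-cD/s}\|f\|^2$.*

(ii) *For $t\ge0$, $\ \|\mathbf 1_AS_tf\|\le C\exp(Ct/s^\beta-cD/s)\|f\|$.*

(iii) *For $t=s^\beta$ and $T_{t,n}=\prod_{0\le i<n}(1+2^{-i\beta}tL)\,S_t$, one has $\|\mathbf 1_AT_{t,n}f\|\le Ce^{-cD/s}\|f\|$ uniformly in $n\ge0$.*

(iv) *The resulting extensions of $R_t$, $S_t$ and their adjoints to $L^\infty$ fix $\mathbf 1$.*

Fix a sufficiently small $\omega\in(0,\lambda)$ and define
$$\|f\|_{x,r}^2=\frac1{V(x,r)}\int|f(y)|^2e^{-\omega d(x,y)/r}\,dm(y).$$
Then $\|\mathbf 1\|_{x,r}\le C$, and $\|f\|_{x,s}\le C(r/s)^{\nu/2}\|f\|_{x,r}$ for $s\le r$. Schur's test on the cells of an $r$-net turns Lemma 2.6 into
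$$\|R_tf\|_{x,r}^2+\|T_{t,n}f\|_{x,r}^2+\frac t{V(x,r)}\int e^{-\omega d(x,\cdot)/r}\,d\Gamma(R_tf)\le C\|f\|_{x,r}^2\qquad(t=r^\beta\ge1) \tag{2.1}$$
for $f\in L^2$. The first two bounds extend by density to $L^2+L^\infty$. From now on functions are real, except in the appendix.

## 3. An asymptotic Beurling–Deny criterion

The main result of this section replaces the test function $u^+$ by a nearby one.

**Proposition 3.1a.** *For every $\varepsilon>0$ and $u\in\mathcal F$ there is $v\in\mathcal F$ with*
$$\mathfrak a[u,v]\ge\lambda\mathcal E(v)-\varepsilon\mathcal E(u),\qquad\|v-u^+\|^2\le C_\varepsilon\mathcal E(u).$$

For the proof we coarse-grain the positivity set of $u$ and its boundary. For $r\ge1$ let
$$A_r=\big\{x:m(B(x,r)\cap\{u>0\})\ge\tfrac12V(x,r)\big\},\qquad I_r=\{x:d(x,A_r)<r,\ d(x,A_r^c)<r\},$$
$$h_r=\|u\mathbf 1_{A_r}-u^+\|^2+\int_{I_r}u^2\,dm.$$

**Lemma 3.1.** *If $r_0\ge1$ and $r_j=2^jr_0$, then $\sum_{j\ge0}r_j^{-\beta}h_{r_j}\le C\mathcal E(u)$.*

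*Proof.* Let $t=(2r)^\beta$. Suppose that $f\ge0$ vanishes on a set $Z\subseteq B=B(z,2r)$ with $m(Z)\ge c\,m(B)$. By (H),
$$m(B)\operatorname*{ess\,sup}_B(H_tf)^2\le C\int_Z(H_{2t}f)^2\,dm\le C\int_B|f-H_{2t}f|^2\,dm.$$
Hence
$$\int_Bf^2\,dm\le C\int_B\big(|f-H_tf|^2+|f-H_{2t}f|^2\big)\,dm.$$

This applies to $f=u^-$ if $z\in A_r$, to $f=u^+$ if $z\notin A_r$, and to both if $z\in I_r$. The function $|u\mathbf 1_{A_r}-u^+|$ equals $u^-$ on $A_r$ and $u^+$ on $A_r^c$. Summing over $r$-nets of these three sets gives
$$h_r\le C\sum_\pm\big(\|u^\pm-H_tu^\pm\|^2+\|u^\pm-H_{2t}u^\pm\|^2\big).$$
For a geometric sequence $(t_j)$ of ratio $2^\beta$ one has $\sum_jt_j^{-1}(1-e^{-t_j\xi})^2\le C\xi$ for all $\xi\ge0$. The spectral theorem completes the proof. ∎

*Proof of Proposition 3.1a.* Let $N\in\mathbb N$. Apply Lemma 3.1 to the first $\lceil(2N\kappa)^\beta\rceil$ scales, starting from $r_0=2N\kappa$. One of them, say $r\le C_N$, satisfies $s^{-\beta}h_r\le C\mathcal E(u)$, where $s=r/(2N\kappa)\ge1$. Thus $\mu_s(u)(I_r)\le C\mathcal E(u)$.

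Put $E_0=A_r$ and $E_{i+1}=(E_i)^{\kappa s}$. The layers $Y_i=E_{i+1}\setminus E_i$ with $0\le i<N$ are disjoint subsets of $I_r$. So one of them satisfies $\mu_s(u)(Y_i)\le C\mathcal E(u)/N$.

Let $\chi$ be the cut-off of $E_i$ at scale $s$, and put $v=\chi u$. By Lemma 2.5,
$$\mathfrak a[u,v]=\mathfrak a[v,v]+\mathfrak a[(1-\chi)u,\chi u]\ge\lambda\mathcal E(v)-C\mathcal E(u)/N.$$
Since $\chi=\mathbf 1_{A_r}$ outside $I_r$, we also have $\|v-u^+\|^2\le2h_r\le C_N\mathcal E(u)$. Take $N\ge C/\varepsilon$. ∎

**Corollary 3.2.** (i) *If $0\le f\in L^2$, then $\|(R_tf)^-\|+\|(S_tf)^-\|\le o(1)\|f\|$.*

(ii) *If $0\le g\le1$ and $t=r^\beta$, then $\|(R_tg)^-\|_{x,r}=o(1)$.*

*Proof.* (i) Let $u=-R_tf$, so that $t\mathcal E(u)\le C\|f\|^2$. With $v$ from Proposition 3.1a,
$$\|u^+\|^2\le\langle u+f,u^+\rangle=\langle u+f,u^+-v\rangle-t\,\mathfrak a[u,v]\le(C_\varepsilon t^{-1/2}+C\varepsilon)\|f\|^2.$$
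This proves the claim for $R_t$. Since $R_t$ is a contraction, the claim follows for $R_{t/n}^n$ with $n$ fixed.

Finally, $\|S_t-R_{t/n}^n\|\to0$ as $n\to\infty$, uniformly in $t$. This follows from the Dunford integral by dominated convergence, because $|e^{-z}-(1+z/n)^{-n}|\le C\min\{|z|,|z|^{-1}\}$ on any sector of half-angle less than $\pi/2$.

(ii) Apply (i) to $g\mathbf 1_{B(x,Kr)}$ and (2.1) to the remainder, and then let $K\to\infty$. ∎

Lemma 3.1 also gives a form of De Giorgi's isoperimetric lemma.

**Lemma 3.3.** *For every $\theta>0$ there are $\eta,R_0>0$ with the following property. Let $R\ge R_0$ and $V=V(x,R)$, and let $u\in\mathcal F$ satisfy $R^\beta\mathcal E(u)\le V/\theta$. Suppose that $\{u\ge1\}$ and $\{u\le-1\}$ both meet $B(x,R)$ in measure at least $\theta V$. Then $Z=\{|u|<1\}\cap B(x,2\kappa R)$ has measure at least $\eta V$.*

*Proof.* Let $0<\varepsilon\le\theta/2$. If $R$ is large, Lemma 3.1 gives $r\in[c_{\varepsilon,\theta}R,R]$ with $r\ge2\kappa$ and $h_r\le\varepsilon(r/R)^\beta V$. Let $\chi$ be the cut-off of $A_r$ at scale $r/(2\kappa)$.

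On $\{|u|\ge1\}$ we have $\chi=\mathbf 1_{\{u>0\}}$ outside a set of measure $h_r$. So $\chi$ takes each of the values $0$ and $1$ on a subset of $B(x,R)$ of measure at least $\theta V/2$.

Take $\psi\in\mathcal F$ equal to $1$ on $B(x,4\kappa R)$. By (PI) and Lemma 2.5,
$$\frac{\theta V}4\le C_0R^\beta\,\Gamma(\chi\psi)(B(x,\kappa R))\le C\Big(\frac Rr\Big)^\beta m\big(I_r\cap B(x,2\kappa R)\big)\le C\varepsilon V+C_{\varepsilon,\theta}\,m(Z).$$
Now choose $\varepsilon$ small. ∎

## 4. Ultracontractivity and Hölder estimates

We prove parts (i) and (ii) of Theorem 2.4. The iteration uses one lemma for bounded functions and one for errors that are small in mean.

**Lemma 4.1.** *For every $\delta\in(0,\frac12]$ there is $c_\delta\in(0,\frac12]$ such that the following holds for all sufficiently large $t=r^\beta$. If $0\le g\le1$ and $\int_{B(x,r)}g\,dm\ge\delta V(x,r)$, then*
$$\|(c_\delta-R_tg)^+\|_{x,r}\le\delta c_\delta.$$

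*Proof.* In this proof constants may depend on $\delta$. By Corollary 3.2(ii), we may replace $g$ by $g\mathbf 1_{B(x,r)}$ at the cost of an error $o(1)$. Let $V=V(x,r)$ and $h=R_tg$. Then $\|h\|^2\le V$, $t\mathcal E(h)\le CV$ and $\int h\,dm\ge\delta V$.

*Step 1.* By Lemma 2.6(i), we can choose $K\ge1$ such that $B=B(x,Kr)$ satisfies $\int_{B^c}|h|\,dm\le\delta V/2$ and $\|\mathbf 1_{B^c}\|_{x,r}\le\delta/4$. Choose a constant $k_0\in(0,1]$ with $k_0m(B)\le\delta V/4$. The Cauchy–Schwarz inequality gives
$$m(B\cap\{h\ge k_0\})\ge\delta^2V/16.$$

*Step 2.* Let $B^*=B(x,2\kappa Kr)$. Choose $\psi\in\mathcal F$ with $\mathbf 1_{B^*}\le\psi\le1$ and $\|\psi\|^2+t\mathcal E(\psi)\le CV$. Fix $k\in(0,k_0]$ and apply Proposition 3.1a to $u=k\psi-h$ with $\varepsilon=k^2$. Since $t\mathcal E(u)\le CV$,
$$\lambda t\mathcal E(v)\le kt\,\mathfrak a[\psi,v]+\langle h-g,v\rangle+Ck^2V,\qquad\|v-u^+\|^2=o(1)V.$$
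Moreover, $\langle h-g,u^+\rangle\le\int hu^+\,dm\le k^2\|\psi\|^2$. For large $t$, Young's inequality therefore gives $t\mathcal E(v)\le Ck^2V$, with $C$ independent of $k$.

*Step 3.* The function $w=8v/k-2\psi$ satisfies $t\mathcal E(w)\le CV$. On $B^*$, outside a set of measure $o(1)V$, we have $w\le-1$ where $h\ge k$, and $w\ge1$ where $h\le k/2$. Lemma 3.3 gives $\eta>0$, independent of $k$, such that for large $t$
$$m(B\cap\{h\le k/2\})\ge\delta^2V/16\quad\Longrightarrow\quad m(B^*\cap\{k/2<h<k\})\ge\eta V.$$

Apply this with $k=2^{-j}k_0$ for $0\le j<J$, where $J$ is a constant with $J\eta V>m(B^*)$. The sets on the right are disjoint, so the left side fails for some $j$. With $c_\delta=2^{-J}k_0$ we get $m(B\cap\{h\le c_\delta\})<\delta^2V/16$. Hence
$$\|(c_\delta-h)^+\|_{x,r}\le\tfrac12\delta c_\delta+\|h^-\|_{x,r}=\tfrac12\delta c_\delta+o(1).\qquad∎$$

**Lemma 4.2.** *There is $K\ge1$ such that, for all sufficiently large $t=r^\beta$ and all $f\in L^2+L^\infty$, one can write $R_tf=g+e$ with*
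$$\|g\|_\infty\le K\|f\|_{x,r},\qquad\|e\|_{x,r/2}\le\tfrac14\|f\|_{x,r}.$$

*Proof.* Partition $X$ into cells $Q_i\subseteq B(z_i,\theta r)$, where $(z_i)$ is a $\theta r$-net and $\theta r\ge1$. If $Q_i$ meets $B(x,Mr)$, let $g$ on $Q_i$ be the mean of $R_tf$ over $B(z_i,\theta r)$. Put $g=0$ elsewhere. For $f\in L^2$, (PI) and (2.1) give
$$\|g\|_\infty\le C_{\theta,M}\|f\|_{x,r},\qquad\|R_tf-g\|_{x,r/2}^2\le C(\theta^\beta+e^{-\omega M})\|f\|_{x,r}^2.$$
Both bounds extend by density. Choose $\theta$ small and $M$ large. ∎

**Proposition 4.3.** *There is $\alpha>0$ such that, for $1\le s\le r$, $t=r^\beta$, $x\in X$ and $f\in L^2$, there is $\zeta\in\mathbb R$ with*
$$|\zeta|\le C\|f\|_{x,r},\qquad\|S_tf-\zeta\|_{x,s}\le C(s/r)^\alpha\|f\|_{x,r}.$$

*Proof.* Let $K$ be as in Lemma 4.2, and put $\sigma=c_\delta/(2K)$, with $\delta$ chosen below.

*Step 1.* Suppose that $r$ is large and $u=g+e$, where $|g|\le1$ and $\|e\|_{x,r}\le\sigma$. By symmetry we may assume $\int_{B(x,r)}g\,dm\ge0$. Apply Lemma 4.1 to $(1+g)/2$ and Corollary 3.2(ii) to $(1-g)/2$. This gives
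$$R_tg=g'+e',\qquad-1+2c_\delta\le g'\le1,\qquad\|e'\|_{x,r/2}\le C_1\delta c_\delta,$$
with $C_1\ge1$ independent of $\delta$.

Fix $\delta=1/(8KC_1)$, so that the last bound equals $\sigma/4$. Now apply Lemma 4.2 to $e$. With $q=1-c_\delta/2$ we obtain
$$R_tu=\pm c_\delta+g''+e'',\qquad|g''|\le q,\qquad\|e''\|_{x,r/2}\le\sigma/2\le\sigma q.$$
This holds for all $r\ge r_*$, say.

*Step 2.* Let $r_i=2^{-i}r$. Let $n$ be maximal with $r_n\ge\max\{s,r_*\}$, or $n=0$ if there is no such index. In both cases $s\le r_n\le Cs$. Put $u_0=T_{t,n}f$ and $u_{i+1}=R_{r_i^\beta}u_i$, so that $u_n=S_tf$.

Let $M=\|u_0\|_{x,r}/\sigma$, which is at most $C\|f\|_{x,r}$ by (2.1). Since the resolvents fix $\mathbf 1$, Step 1 gives inductively $u_i=\zeta_i+g_i+e_i$ with $\zeta_0=0$ and
$$\|g_i\|_\infty\le q^iM,\qquad\|e_i\|_{x,r_i}\le\sigma q^iM,\qquad|\zeta_{i+1}-\zeta_i|\le q^iM.$$
Take $\zeta=\zeta_n$ and define $\alpha$ by $2^{-\alpha}=q$. ∎

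*Proof of Theorem 2.4(i) and (ii).* (i) Let $s\ge1$ and $\tau=1+s^\beta$. By (A3) and Proposition 4.3,
$$|S_\tau f(x)|\le C\|S_{\tau-1}f\|_{x,1}\le C\|f\|_{x,s}. \tag{4.1}$$
Equivalently, $\int|k_\tau(x,z)|^2e^{\omega d(x,z)/s}\,dm(z)\le C/V(x,s)$. The same holds for the adjoint.

For $t\ge4s^\beta$ write $k_t(x,y)=\langle S_{t-2\tau}k_\tau(\cdot,y),k_\tau(x,\cdot)\rangle$. Cut both kernels at distance $d(x,y)/4$ from their centres. Use Lemma 2.6(ii) for the two inner pieces and contractivity for the other terms. This yields
$$|k_t(x,y)|\le\frac{C}{V(x,r)}\exp\Big(\frac{Ct}{s^\beta}-\frac{c\,d(x,y)}s\Big). \tag{4.2}$$
Here we have replaced $(V(x,s)V(y,s))^{1/2}$ by $V(x,r)$. That costs a power of $(r+d(x,y))/s$, which the exponential absorbs.

For $s^\beta>t/4$, the bound (4.2) follows from the case $s^\beta=t/4$. So it holds for all $s\ge1$, and optimising in $s$ gives (i).

(ii) Let $s=1+d(x,x')$. By (i) we may assume $s\le r/8$. Put $\tau=1+s^\beta$, $f=k_{t/2}(\cdot,y)$ and $u=S_{t/2-\tau}f$. Since $S_\tau\mathbf 1=\mathbf 1$, (4.1) and Proposition 4.3 give
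$$|k_t(x,y)-k_t(x',y)|\le C\inf_\zeta\|u-\zeta\|_{x,s}\le C(s/r)^\alpha V(x,r)^{-1/2}\|f\|.$$
Finally, $\|f\|^2\le C/V(y,r)$ by (i) for the adjoint. ∎

We record two consequences for large $t=r^\beta$:
$$\int|k_t(x,y)|\,\big(r+d(x,y)\big)\,dm(y)\le Cr,\qquad|t\,\partial_tk_t(x,y)|\le C\big(V(x,r)V(y,r)\big)^{-1/2}. \tag{4.3}$$
The first follows from (4.2) with $s=r$. The second follows from $\partial_tS_t=-S_{t/3}(LS_{t/3})S_{t/3}$ and $\|tLS_{t/3}\|\le C$.

## 5. Eventual positivity: the range $d(x,y)\le Kt^{1/\beta}$

**Lemma 5.1.** *For $t=r^\beta$ one has $k_t(x,y)^-\le o(1)\,e^{-c\,d(x,y)/r}/V(x,r)$.*

*Proof.* Let $d(x,y)\le Kr$, and average $k_t$ over $B(x,\theta r)\times B(y,\theta r)$. Corollary 3.2(i) and Theorem 2.4(ii) give $V(x,r)k_t(x,y)\ge-C_K\theta^\alpha-o(1)$. For $d(x,y)>Kr$ use (4.2) with $s=r$. Since $K$ and $\theta$ are arbitrary, $V(x,r)k_t(x,y)^-\to0$ uniformly. Now take the geometric mean of this bound and (4.2). ∎

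**Lemma 5.2.** *For all sufficiently large $t=r^\beta$ and $d(x,y)\le4r$, one has $k_t(x,y)\ge c/V(x,r)$.*

*Proof.* Let $V=V(x,r)$. The functions $k_{t/2}(\cdot,y)$ and $k_{t/2}(x,\cdot)$ have integral $1$. By (4.3) and Theorem 2.4(ii), there are a constant $\theta\in(0,\frac14)$ and balls $B_1,B_2\subseteq B(x,C_1r)$ of radius $\theta r$ such that
$$k_{t/2-\tau}(\cdot,y)\ge c/V\ \text{ on }B_1\quad(0\le\tau\le\theta t),\qquad k_{t/2}(x,\cdot)\ge c/V\ \text{ on }B_2.$$
These functions have $L^2$-norm at most $CV^{-1/2}$. By Lemma 5.1, their negative parts have norm $o(1)V^{-1/2}$.

Put $F(\zeta)=V^{-1}\langle S_{\zeta t}\mathbf 1_{B_1},\mathbf 1_{B_2}\rangle$. For $\zeta\in[\theta/2,\theta]$, Corollary 3.2(i) gives $F(\zeta)\ge-o(1)$ and
$$Vk_t(x,y)=V\langle S_{\zeta t}k_{t/2-\zeta t}(\cdot,y),k_{t/2}(x,\cdot)\rangle\ge c^2F(\zeta)-o(1).$$
It therefore suffices to bound $\max_{[\theta/2,\theta]}|F|$ from below.

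The function $F$ is holomorphic and bounded by a constant on a fixed sector. Let $K=C_1^\beta$, and apply Lemma 4.1 at radius $C_1r$ with a sufficiently small $\delta$. This gives
$$\frac1K\int_0^\infty e^{-\zeta/K}F(\zeta)\,d\zeta=\frac{\langle R_{Kt}\mathbf 1_{B_1},\mathbf 1_{B_2}\rangle}V\ge c_\delta\Big(\frac{m(B_2)}V-C\delta\Big)\ge c.$$
By Montel's theorem, the holomorphic functions with these two bounds form a compact family. No member of it vanishes identically on $[\theta/2,\theta]$. This gives the uniform lower bound. ∎

**Lemma 5.3.** *Let $s\ge1$. Let $q_1,\dots,q_l\ge0$ be kernels with $q_i(x,y)\ge\varepsilon/V(x,s)$ for $d(x,y)\le4s$. Then their composition is at least $(c\varepsilon)^l/V(x,s)$ for $d(x,y)\le ls$.*

*Proof.* Join $x$ to $y$ by $l$ steps of length at most $2s$. Restrict each integration to the ball of radius $s$ around the corresponding point, and use (VD). ∎

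**Proposition 5.4.** *There are $c,C>0$ such that for every $K$ there is $T_K$ with*
$$k_t(x,y)\ge\frac c{V(x,r)}\exp\Big(-C\Big(\frac{d(x,y)}r\Big)^{\beta/(\beta-1)}\Big)\qquad\text{for }t=r^\beta\ge T_K,\ d(x,y)\le Kr.$$

*Proof.* Let $l=1+\lfloor(d(x,y)/r)^{\beta/(\beta-1)}\rfloor$ and $s=(t/l)^{1/\beta}$. Then $l\le C_K$ and $d(x,y)\le ls$. Write $k_t$ as the composition of $l$ copies of $k_{t/l}$. By (4.2) and Lemma 5.1, replacing each copy by its positive part changes the result by $o(1)/V(x,r)$. Now apply Lemmas 5.2 and 5.3. ∎

It matters below that $c$ and $C$ do not depend on $K$.

## 6. Eventual positivity: the range $d(x,y)\le ct$

*Proof of Theorem 2.4(iii) and (iv).* In this proof, operator norms are taken on $L^\infty$.

*Step 1: comparison of two times.* By Theorem 2.4(i) and Proposition 5.4, there are constants $\Theta\ge1$ and $\eta\in(0,\frac12]$ with the following property. For every $K$ and all sufficiently large $\tau$,
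$$k_{(1+\Theta)\tau}(x,y)\ge2\eta\,|k_\tau(x,y)|\qquad\text{for }d(x,y)\le K\tau^{1/\beta}. \tag{6.1}$$
Indeed, choose $\Theta$ so large that the lower bound at time $(1+\Theta)\tau$ decays no faster than the upper bound at time $\tau$. The volume factors are comparable by (VD).

*Step 2: a polynomial.* For $0<h\le\eta^2/96$ let
$$p(y)=(\eta+y)(1-h\eta-hy)=p_0+p_1y-hy^2,\qquad p(y)^N=\sum_{j=0}^{2N}\alpha_jy^j.$$
Note that $0<p_0\le\eta\le\frac12\le p_1\le1$. Put $\delta=\eta/2$ and $J=\lfloor(1-\delta)N\rfloor$. We claim that $h$ can be fixed so that, for all $N$,
$$\alpha_j>0\quad(0\le j\le J),\qquad(1-h)^{-N}\sum_{j>J}|\alpha_j|\,(1-\eta)^j\,6^{(j-N)^+}\le e^{-cN}. \tag{6.2}$$

Comparing coefficients in $p\,(p^N)'=Np'p^N$ gives, with $\alpha_{-1}=0$,
$$p_0(j+1)\alpha_{j+1}=p_1(N-j)\alpha_j-h(2N-j+1)\alpha_{j-1}.$$
Suppose that $j<J$, $\alpha_j>0$ and $0\le\alpha_{j-1}\le2\alpha_j/\delta$. The right side is then at least $(\delta/2-6h/\delta)N\alpha_j\ge\delta N\alpha_j/4$. Hence $\alpha_{j+1}\ge\delta\alpha_j/2$, and the first claim follows by induction.

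In the expansion of $p^N$, a monomial containing $i$ factors $-hy^2$ has degree at most $N+i$. So for any $\theta>0$, the second expression in (6.2) is at most the $N$-th power of
$$(1-h)^{-1}e^{-\theta(1-\delta)}\big(\eta+(1-\eta)e^\theta+6he^{2\theta}\big).$$
For $h=0$ this equals $1$ at $\theta=0$, and its derivative there is $\delta-\eta<0$. Choosing first $\theta$ and then $h$ small proves the second claim.

*Step 3: two positive operators.* Let $\tau=s^\beta$, and put
$$a=S_\tau,\qquad b=S_{\Theta\tau},\qquad Y=b-\eta.$$
For large $\tau$, Lemma 5.1 and $b\mathbf 1=\mathbf 1$ give $\|b\|\le2$. So $D=(1-hb)^{-1}$ exists. We claim that there is $\tau_0$ such that
$$P_0=aD\ge0\qquad\text{and}\qquad P_1=aYD\ge0\qquad\text{for all }\tau\ge\tau_0.$$

Let $q$ be the operator with kernel $\varepsilon\mathbf 1_{\{d(x,y)\le4s\}}/V(x,s)$. By Lemma 5.2 and (6.1), we can fix $\varepsilon>0$ such that $\|q\|\le\frac18$ and, for large $\tau$, the kernel of each
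$$T\in\{a,\ aY,\ hb-q\}$$
is at least that of $q$ where $d(x,y)\le4s$. By Lemma 5.3, $q^j(x,y)\ge(c\varepsilon)^j/V(x,s)$ for $d(x,y)\le js$.

Now use (4.2) with $s/M$ in place of $s$. For $d(x,y)>4s$ it gives
$$|T(x,y)|\le CV(x,s)^{-1}\exp\big(CM^\beta-cM\,d(x,y)/s\big).$$
Choose first $M$ and then $K\ge4$ large, and assume $s\ge M$. For $d(x,y)>Ks$ the right side is then at most $4^{-j}q^j(x,y)$, where $j=\lceil d(x,y)/s\rceil$. For $4s<d(x,y)\le Ks$ and large $\tau$, we have $T(x,y)\ge0$ by Proposition 5.4 and (6.1). Altogether,
$$T\ge q-\sum_{j\ge1}4^{-j}q^j.$$

Let $U=\sum_{j\ge0}q^j$. Since $q^jU\le qU$ for $j\ge1$, we obtain $TU\ge\frac23qU\ge0$. In particular, $q'=(hb-q)U$ is positive, and $\|q'\|<1$. The identity $1-hb=(1-q')(1-q)$ now shows that
$$TD=(TU)(1-q')^{-1}\ge0.$$
This proves the claim. We also take $\tau_0$ so large that Lemma 5.2 and (4.3) apply at all times $\ge\tau_0$.

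*Step 4: expansion of the semigroup.* Write a large $t=r^\beta$ as $N(1+\Theta)\tau$ with $\tau\in[\tau_0,2\tau_0]$. The operators $a,b,D,Y$ commute, and $p(Y)=b(1-hb)$. Hence
$$S_t=a^Nb^N=P_0^N\,p(Y)^N=\sum_{j\le J}\alpha_jP_1^jP_0^{N-j}+E,\qquad E=\sum_{j>J}\alpha_jP_0^NY^j.$$
The first sum is a positive operator.

The positive operators $P_0$ and $P_1$ have norms $1/(1-h)$ and $(1-\eta)/(1-h)$, as one sees by applying them to $\mathbf 1$. Also $\|Y\|\le3\le6(1-\eta)$. The operator $P_0^NY^j$ equals $P_1^jP_0^{N-j}$ for $j\le N$, and $P_1^NY^{j-N}$ for $j>N$. So (6.2) gives $\|E\|\le e^{-cN}$.

Each term of $E$ contains a factor $P_1=YDa$, whose kernel is bounded by $C/V(y,1)$. Splitting off this factor and using (VD), we also get
$$|E(x,y)|\le Ce^{-ct}/V(x,r)\qquad\text{for }d(x,y)\le t. \tag{6.3}$$

*Step 5: the positive part.* Let $P=(1-h)P_0$ and $N'=N-J\ge\delta N$. Then $S_t-E=GP^{N'}$, where $G$ is a positive kernel operator and $G\mathbf 1=\mathbf 1-E\mathbf 1\le\frac32$ for large $t$.

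Since $P=(1-h)\sum_{i\ge0}h^iS_{(1+i\Theta)\tau}$, the power $P^n$ is an average of the operators $S_\sigma$ with respect to a probability measure on $[n\tau,\infty)$ of mean at most $Cn\tau$. This has two consequences.

First, by (4.3) both $S_t$ and $P^{N'}$ have first moments at most $Cr$. Choose $C_1$ with $S_t\mathbf 1_{B(x,C_1r)}(x)\ge\frac34$. Then choose $C_2$ with $P^{N'}\mathbf 1_{B(x,C_1r)}\le\frac16$ outside $B(x,C_2r)$. For large $t$ we have $\|E\|\le\frac14$, and so
$$\int_{B(x,C_2r)}G(x,z)\,dm(z)\ge\tfrac12-\tfrac16\cdot\tfrac32=\tfrac14. \tag{6.4}$$

Second, Lemma 5.2 and Markov's inequality give $P^n(z,y)\ge c/V(z,R)$ whenever $d(z,y)\le4R$ and $R^\beta\le n\tau\le2R^\beta$. Put $\Phi=(d(x,y)/r)^{\beta/(\beta-1)}$ and $l=\lceil C_3(1+\Phi)\rceil$, with $C_3$ a large constant. We have $l\le N'$ if $t\ge C(1+d(x,y))$ with $C$ large.

Split $N'$ into $l$ integers between $n=\lfloor N'/l\rfloor$ and $2n$, and let $R=(n\tau)^{1/\beta}\le r$. Then $lR\ge c\,l^{1-1/\beta}r\ge d(x,y)+C_2r$. Lemma 5.3 yields
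$$P^{N'}(z,y)\ge ce^{-C\Phi}/V(x,r)\qquad\text{for }z\in B(x,C_2r).$$

Together with (6.3) and (6.4), this gives
$$V(x,r)\,k_t(x,y)\ge ce^{-C\Phi}-Ce^{-ct}.$$
Since $\Phi=t\,(d(x,y)/t)^{\beta/(\beta-1)}$, the first term dominates when $t\ge C(1+d(x,y))$ with $C$ large enough. This proves (iii).

Outside this range one has $\Phi(d(x,y),t)\ge c(t+d(x,y))-C$. Integrating (i) over the complement of the range gives (iv). ∎

**Examples 6.1.** (a) *Signed conductances.* Let $X$ be a graph as in Setting 2.1, with $w_{xy}\ge c\,m(x)$ on edges. Let $c_{xy}=c_{yx}$ be real numbers of either sign, with $|c_{xy}|\le Cm(x)$ and $c_{xy}=0$ for $d(x,y)>\rho$. The form
$$\mathfrak a[u,v]=\tfrac12\sum_{x,y}c_{xy}\,(u(x)-u(y))\,(v(x)-v(y))$$
satisfies (A2), as one sees by summing along shortest paths. If it satisfies (A1), then (A3) follows from Lemma 2.6(ii) and (VD). So coercivity alone implies Theorem 2.4.

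(b) *The linear range is optimal.* On $\mathbb Z$ let $\Delta u(x)=2u(x)-u(x+1)-u(x-1)$ and $L=\Delta+\Delta^2$. This is an instance of (a). The function $k_t=e^{-tL}\mathbf 1_{\{0\}}$ satisfies
$$\sum_xk_t(x)z^x=e^{-t(\zeta+\zeta^2)},\qquad\zeta=2-z-z^{-1}.$$
This is at most $1$ at $z=10$, and it has modulus at least $e^{92t}$ at $z=10i$.

The exponential series gives $\sum_x|k_t(x)|20^{|x|}\le e^{Ct}$. Hence $\sum_{|x|>C't}|k_t(x)|10^{|x|}\le1$ for a suitable $C'$. If $k_t\ge0$ on $\{|x|\le C't\}$, it would follow that $e^{92t}\le3$. So for every $t\ge1$, the kernel is negative somewhere in this set.

## 7. Non-local Robin boundary conditions

**Setting 7.1.** Let $\Omega\subseteq\mathbb R^n$ be a domain whose boundary is locally a Lipschitz graph, with a uniform radius and a uniform Lipschitz constant. Assume that $\Omega$ is quasiconvex, meaning that the geodesic distance $d$ on $X=\overline\Omega$ is comparable to the Euclidean one. Assume also that $\mathcal E(u)=\int_\Omega|\nabla u|^2dx$ on $H^1(\Omega)$ satisfies Setting 2.1 for some $\beta$.

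Let $A$ be real, bounded, measurable and uniformly elliptic, not necessarily symmetric. Let $B\in\mathcal L(L^2(\partial\Omega))$ be real, self-adjoint, positive semi-definite and of range $\rho$. Assume that $B$ is bounded in the $L^\infty$-norm, and hence in the $L^1$-norm. Then $B\mathbf 1$ is well defined, and we assume $B\mathbf 1=0$. With $\gamma$ the trace operator, let $L_B$ be the operator of the form
$$\mathfrak a_B[u,v]=\int_\Omega A\nabla u\cdot\nabla v\,dx+\langle B\gamma u,\gamma v\rangle_{\partial\Omega}.$$

**Theorem 7.2.** *In Setting 7.1, the kernel of $e^{-tL_B}$ satisfies all conclusions of Theorem 2.4.*

*Proof.* Condition (A1) is clear.

*Step 1: condition (A2).* For the first term of $\mathfrak a_B$, use Fubini's theorem and the Cauchy–Schwarz inequality.

For the second term, cut $\partial\Omega$ by the unit lattice cubes into pieces $Q_i$, and pick $z_i\in Q_i$. Write $i\sim j$ if $\operatorname{dist}(Q_i,Q_j)\le\rho$. Let $u_i$ be the mean of $u$ over $B(z_i,1)$, and put $\Pi u=\sum_iu_i\mathbf 1_{Q_i}$. By the trace inequality and (PI), there is a constant $\rho'$ such that
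$$\|\gamma u-u_i\|_{L^2(Q_j)}+|u_j-u_i|\le Ce_i(u)\quad\text{for }j\sim i,\qquad\text{where }e_i(u)=\Gamma(u)(B(z_i,\rho'))^{1/2}.$$

Now write
$$\langle B\gamma u,\gamma v\rangle=\langle B\gamma u,\gamma v-\Pi v\rangle+\langle\gamma u-\Pi u,B\Pi v\rangle+\langle B\Pi u,\Pi v\rangle.$$
On $Q_i$ we have $B\gamma u=B(\gamma u-u_i)$ and $B\Pi v=B(\Pi v-v_i)$, and only the pieces with $j\sim i$ contribute. The matrix $b_{ij}=\langle B\mathbf 1_{Q_j},\mathbf 1_{Q_i}\rangle$ is symmetric, has bounded entries and has zero row sums. So the last term equals $-\frac12\sum_{i\sim j}b_{ij}(u_i-u_j)(v_i-v_j)$.

Each of the three terms is therefore bounded by $C\sum_ie_i(u)e_i(v)$. This gives (A2) with radius $\rho'+1$.

*Step 2: condition (A3).* Let $S^0_s$ be the semigroup for $B=0$. For $0<s\le1$ its kernel is bounded by $G_s(x-y)=Cs^{-n/2}e^{-c|x-y|^2/s}$; see [Ou, Chapter 6]. By taking traces, adjoints and products, the operators $\gamma S_s^0$, $S^0_s\gamma^*$ and $\gamma S_s^0\gamma^*$ are dominated by kernels of the same form.

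Differentiating $s\mapsto\langle S_sf,(S^0_{t-s})^*g\rangle$ gives Duhamel's formula
$$S_t=S_t^0-\int_0^tS_{t-s}^0\gamma^*B\gamma S_s\,ds.$$
Analyticity and $\|\gamma u\|_{L^2(\partial\Omega)}^2\le C\|u\|\|u\|_{H^1}$ give the $L^2$-bounds $\|\gamma S_s\|\le Cs^{-1/4}$ and $\|\gamma S_s^0\gamma^*\|\le Cs^{-1/2}$. So we may take traces and iterate, which yields the norm convergent series
$$S_1=S_1^0+\sum_{l\ge1}(-1)^l\int_{s_0+\dots+s_l=1}(S^0_{s_0}\gamma^*)\,B\,(\gamma S^0_{s_1}\gamma^*)\,B\cdots B\,(\gamma S^0_{s_l})\,ds.$$

Conjugate every factor by $e^\psi$, where $\psi$ is bounded and $1$-Lipschitz. Since $B=\sum_{i\sim j}\mathbf 1_{Q_i}B\mathbf 1_{Q_j}$, it remains bounded on $L^1$ and $L^\infty$, uniformly in $\psi$. By the Gaussian bound, each bracket has norm at most $Cs_i^{-1/2}$ from $L^1$ to $L^1$ and from $L^\infty$ to $L^\infty$. Its norm from $L^1$ to $L^\infty$ is at most $Cs_i^{-n/2}$.

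Use the last bound for the longest interval, which has length at least $1/(l+1)$. The $l$-th term then has $L^1\to L^\infty$ norm at most
$$C^{l+1}(l+1)^{n/2}\int_{s_0+\dots+s_l=1}\prod_is_i^{-1/2}\,ds\le\frac{(C')^{l}}{\sqrt{l!}}.$$
Summing and varying $\psi$ gives $|k_1(x,y)|\le Ce^{-|x-y|}$, which is (A3). ∎

**Corollary 7.3.** *Let $\Omega$ be a bounded Lipschitz domain, and let $A$ and $B$ be as in Setting 7.1, with $\rho\le1$ and $\rho\|B\|_{L^\infty\to L^\infty}\le K$. Then the two-sided Gaussian bounds hold for $t\ge C\rho(\rho+|x-y|)$. The constants depend only on $\Omega$, $K$ and the bounds for $A$.*

*Proof.* Dilate space by $1/\rho$ and time by $1/\rho^2$. The boundary operator then has range $1$ and norm at most $K$. A bounded Lipschitz domain satisfies Setting 2.1 with $\beta=2$ at all radii [GS]. So the dilated domains satisfy Setting 7.1 with uniform constants, and Theorem 7.2 applies. ∎

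Theorem 1.1 follows from these two results and Remark 2.2.

**Examples 7.4.** (a) Let $n\ge2$. The assumptions on $\Omega$ hold with $\beta=2$ for bounded and exterior Lipschitz domains, Lipschitz epigraphs, slabs, and complements of periodic arrays of disjoint closed balls; see [GS, St]. They hold with some $\beta>2$ for the planar pre-Sierpiński carpet [BB1, BBK].

(b) Let $v_i\ne0$ be uniformly bounded real functions of mean zero, supported in disjoint boundary patches of bounded diameter. Then $B=\sum_iv_i\otimes v_i$ is admissible. No periodicity or smallness is needed. For $n\ge2$, take non-zero disjoint $f,g\ge0$ supported in $\{v_1>0\}$. Then $\langle Bf,g\rangle>0$, so the semigroup is not positive, by the argument of [GM, Proposition 2.5].

### Open problem

Our argument uses conservation of constants throughout. It therefore does not settle the case of a negative spectral bound, which is posed at the end of [GM]. It would be interesting to know when a positive solution of $L_B\phi=\mu\phi$ can take over the role of $\mathbf 1$.

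## Appendix A. Cut-offs and off-diagonal estimates

*Proof of Lemma 2.5.* Put $\ell=\kappa r/2$, with $\kappa$ chosen below. Let $(z_i)$ be an $r$-net of $A^\ell$, and let $\varphi_i$ be given by (CS) for $B(z_i,r)$. Define
$$\psi_i=\varphi_i\prod_{j<i}(1-\varphi_j),\qquad\chi=\sum_i\psi_i=1-\prod_i(1-\varphi_i).$$
Then $\mathbf 1_{A^\ell}\le\chi\le\mathbf 1_{A^{\ell+2r}}$.

Each $\psi_i$ is a signed sum of boundedly many products of functions $\varphi_j$ with $d(z_i,z_j)\le4r$, and each product has boundedly many factors. Iterating (CS) gives $\mu_r(\psi_iu)(X)\le C\mu_r(u)(B(z_i,(\kappa_0+4)r))$. By bounded overlap, $\chi u\in\mathcal F$ and
$$\Gamma(\chi u)(U)\le C\mu_r(u)(U^{\kappa_1r}),\qquad\kappa_1=\kappa_0+8. \tag{A.1}$$

Let $Z=\{x:|d(x,A)-\ell|\le2r+\rho+2\}$, and choose $\kappa$ so large that $Z^{\rho+\kappa_1r}\subseteq Y$. If $x\notin Z$, then $\chi$ is identically $0$ or identically $1$ on $B(x,\rho+2)$. Thus, outside $Z$, the measure $\Gamma(\chi u)$ equals $\mathbf 1_{A^\ell}\Gamma(u)$. Together with (A.1) for $U\cap Z$, this gives the first estimate.

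For the same reason, only points of $Z$ contribute to the integral in (A2) for the pair $(1-\chi)u$, $\chi u$. Hence
$$|\mathfrak a[(1-\chi)u,\chi u]|\le C\,\Gamma((1-\chi)u)(Z^\rho)^{1/2}\,\Gamma(\chi u)(Z^\rho)^{1/2}\le C\mu_r(u)(Y).\qquad∎$$

*Proof of Lemma 2.6.* The values $\mathfrak a[v,v]$ lie in a sector of half-angle $\vartheta<\pi/2$. Fix $\vartheta'\in(\pi/2,\pi-\vartheta)$. Let $z\ne0$ with $|\arg z|\le\vartheta'$, and put $r=\max\{1,|z|^{-1/\beta}\}$.

Suppose that $u\in\mathcal F$ satisfies $z\langle u,v\rangle+\mathfrak a[u,v]=0$ for all $v\in\mathcal F$ that vanish outside $A^{D/2}$. Put $\mu=\Gamma(u)+|z||u|^2m$, so that $\mu\ge\mu_r(u)$. Let $E_0=A$ and $E_{i+1}=(E_i)^{\kappa r}$.

As long as $(i+1)\kappa r\le D/2$, we may test with $\chi u$, where $\chi$ is the cut-off of $E_i$ at scale $r$. The sector condition and Lemma 2.5 give
$$\mu(E_i)\le C\Big|z\int\chi|u|^2dm+\mathfrak a[\chi u,\chi u]\Big|=C\,|\mathfrak a[(1-\chi)u,\chi u]|\le C\mu(E_{i+1}\setminus E_i).$$
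So $\mu(E_i)\le\frac C{C+1}\mu(E_{i+1})$, and by iteration
$$\mu(A)\le Ce^{-cD/r}\mu(X). \tag{A.2}$$
For $u=(z+L)^{-1}f$ we have $\mu(X)\le C\|f\|^2/|z|$. Taking $z=1/t$ proves (i).

For (ii), insert (A.2) into $S_t=\frac1{2\pi i}\int e^{tz}(z+L)^{-1}dz$. The contour consists of the rays $\arg z=\pm\vartheta'$ and an arc of radius $\max\{s^{-\beta},t^{-1}\}$. On this contour $r\le s$, and $\int|e^{tz}|\,|dz|/|z|\le Ce^{t/s^\beta}$.

The same argument proves (iii). The additional factor in the integrand is bounded by $\prod_i(1+2^{-i\beta}t|z|)\le\exp(2\sqrt{t|z|})$.

For (iv), let $\varphi_N$ be given by (CS) for $B(x,N)$, and put $u_N=(z+L)^{-1}\varphi_N-\varphi_N/z$. Then
$$z\langle u_N,v\rangle+\mathfrak a[u_N,v]=-\mathfrak a[\varphi_N,v]/z.$$
By (A2), the right side vanishes if $v$ is supported in $B(x,N-2\rho-3)$. Testing with $u_N$ shows that the corresponding mass $\mu(X)$ grows at most polynomially in $N$. So (A.2) gives $u_N\to0$ locally in $L^2$. Thus $(z+L)^{-1}\mathbf 1=\mathbf 1/z$, and the contour integral gives $S_t\mathbf 1=\mathbf 1$. The adjoints are treated in the same way. ∎
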